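\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{introdefi}{Definition}
\newtheorem*{introexam}{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{thm}

\def\RR{{\mathbb R}}
\def\rk{\operatorname{rk}}
\def\cl{\operatorname{cl}}

\begin{document}

\title[Balancing oriented matroids]
      {Balancing oriented matroids --- \\
       The flow number grows linearly \\
       with the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of growth of the largest oriented flow number
of an oriented matroid of rank $r$ without coloops: it lies between
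$2r/3$ and $3r/2+2$. The lower bound comes, via Gale duality, from
point sets that no projective transformation brings into convex
position. For the analogous invariant defined by all covectors, we
lower the known bound of about $3r$ to $2r$. This is optimal in the
ranks two to five, and in all higher ranks if Larman's conjecture on
McMullen's problem holds. Moreover, we show that the size of cocircuits
which forces the flow number to be close to two is linear in~$r$.
\end{abstract}

\maketitle

\section*{Introduction}

The circular flow number of a bridgeless graph can be expressed in
terms of its cuts: one orients the edges in such a way that the worst
ratio between the size of a cut and the number of its backward edges
becomes as small as possible. Dually, the same recipe applied to
circuits gives the circular chromatic number. Goddyn, Tarsi and
Zhang~\cite{GTZ} noticed that this makes sense for any oriented
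matroid. The resulting invariant is the {\em oriented flow number}.

For graphs, the flow number is bounded by an absolute constant. For
oriented matroids it is not: the cographic matroid of the complete
graph on $k$ vertices has rank $r = \binom{k-1}{2}$ and flow number
$k$, which is about $\sqrt{2r}$. Goddyn, Hlin\v{e}n\'y and
Hochst\"attler~\cite{GHH} proved that there is a bound depending only
on the rank, of order $r^{2} \ln r$. Ch\'avez-Lomel\'{\i}, Goddyn and
Hochst\"attler~\cite{CGH} improved it to $3r + O(1)$, and their bound
covers all covectors instead of only the cocircuits. We know of no
better upper bound, and of no lower bound of order exceeding
$\sqrt{r}$. The purpose of this paper is to close the gap between
these two orders of growth, and to look for the right constants.

Let us make the problem precise. For a sign vector $X$, we write
$\vert X \vert$ for the number of its nonzero entries and $X^{-}$ for
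the set of its negative ones.

\begin{introdefi}
Let $M$ be an oriented matroid of rank $r \ge 1$ without coloops. Its
{\em flow number\/} and its {\em covector imbalance\/} are
$$
\varphi(M) := \min_{M'} \ \max_{C} \frac{\vert C \vert}{\vert C^{-} \vert},
\qquad
\psi(M) := \min_{M'} \ \max_{X} \frac{\vert X \vert}{\vert X^{-} \vert},
$$
where $M'$ runs through the reorientations of $M$, and $C$ and $X$ run
through the signed cocircuits and the nonzero covectors of $M'$,
respectively. A quotient with denominator zero counts as $\infty$.
By $\varphi(r)$ and $\psi(r)$ we denote the suprema of these numbers
over all $M$ of rank~$r$.
\end{introdefi}

For a configuration of vectors in $\RR^{r}$, this amounts to replacing
some of the vectors with their negatives such that every linear
hyperplane divides the vectors off it as fairly as possible.

\begin{introexam}
Take four pairwise independent vectors in $\RR^{2}$, with any choice of
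signs, and rotate an oriented line around the origin. Whenever the line
passes one of the vectors, the number of vectors to its left changes by
one. Hence this number cannot always be two, and some line containing
none of the vectors has at most one of them on one side. This shows
$\psi(2) \ge 4$.
\end{introexam}

Our main result says that the flow number grows linearly, see
Theorems~\ref{cocircuitthm} and~\ref{lowerthm}:

\begin{introthm}
For every $r \ge 1$, we have
$$
\left\lfloor \frac{2r+7}{3} \right\rfloor
\; \le \; \varphi(r) \; \le \;
\left\lfloor \frac{3r}{2} \right\rfloor + 2.
$$
The lower bound already holds for realizable uniform oriented matroids.
\end{introthm}

The upper bound halves the constant of~\cite{CGH}. For the lower bound,
we relate balanced reorientations to a problem of McMullen,
see~\cite{La}: what is the largest number $\nu(d)$ such that any
$\nu(d)$ points in general position in $\RR^{d}$ can be mapped
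projectively onto the vertices of a polytope? The examples we need were
constructed by Ram\'{\i}rez Alfons\'{\i}n~\cite{RA}, and our part is
only to observe that their Gale transforms have large flow number.

For covectors, the two bounds come closer to each other, see
Theorems~\ref{covectorthm} and~\ref{lowerthm} and
Proposition~\ref{smallranks}:

\begin{introthm}
Every oriented matroid of rank $r \ge 2$ without coloops has a
reorientation in which all nonzero covectors $X$ satisfy
$$
\vert X^{-} \vert
\; \ge \;
\max \left\{ 1, \left\lfloor \frac{\vert X \vert + 1}{r+1} \right\rfloor \right\}.
$$
We have $\lfloor (5r+4)/3 \rfloor \le \psi(r) \le 2r$, and
$\psi(r) = 2r$ holds for $r = 2,3,4,5$.
\end{introthm}

We do not determine the leading constants of $\varphi(r)$ and
$\psi(r)$. For $\psi$, there is a definite obstacle. Larman~\cite{La}
conjectured $\nu(d) = 2d+1$ for $d \ge 2$, and the bound $2r$ cannot be
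lowered in any rank without refuting this, see
Proposition~\ref{larman}:

\begin{introcor}
Let $r \ge 3$. Then $\psi(M) = 2r$ holds for some realizable uniform
oriented matroid $M$ of rank $r$ if and only if Larman's conjecture is
true in dimension $r-1$.
\end{introcor}

Finally, we look at high connectivity. By a theorem of
Thomassen~\cite{Th}, graphs whose cuts are larger than a suitable
constant have flow number close to two. For oriented matroids, the
constant has to be replaced with a multiple of the rank, see
Corollary~\ref{threshold}:

\begin{introthm}
For every $\varepsilon > 0$ there is a constant $c$ such that
$\psi(M) \le 2 + \varepsilon$ holds whenever all cocircuits of $M$ have
at least $c \rk(M)$ elements. On the other hand, the flow number is
unbounded on the oriented matroids all of whose cocircuits have at
least $2\rk(M)/3$ elements.
\end{introthm}

\tableofcontents

\section{Oriented matroids and positive sets}\label{section1}

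This first section collects what we need from the theory of oriented
matroids, and it provides two ways of extending a partial
reorientation. Our general reference is~\cite{BLSWZ}.

Let $M$ be an oriented matroid on a finite set $E$. We denote by $\rk$
and $\cl$ the rank function and the closure operator of the underlying
matroid. A sign vector {\em meets\/} a set $A \subset E$ if it has a
nonzero entry in $A$, and $X^{0}$ is the zero set of $X$. To
{\em reorient\/} $M$ on $A$ means to reverse the entries in $A$ of all
vectors and covectors. We use the following standard facts,
see~\cite[Chapters~3 and~4]{BLSWZ}:

\begin{rem}\label{facts}
\begin{enumerate}
\item The vectors of $M$ are closed under negation and composition.
  Every element in the support of a vector $Y$ lies in a signed circuit
  that agrees with $Y$ wherever it is nonzero. The same holds for
  covectors and cocircuits.
\item If the supports of a signed circuit and a covector intersect,
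  then the two agree in some common element and differ in another one.
\item The zero set of a nonzero covector is a proper flat. The zero set
  of a cocircuit has rank $\rk(M)-1$.
\item A circuit has at most $\rk(M)+1$ elements. The matroid is uniform
  if and only if all circuits have exactly this size.
\end{enumerate}
\end{rem}

Loops lie in the support of no covector, and deleting them neither
creates coloops nor changes the rank. So we may assume that there are
no loops whenever this is convenient.

\begin{defi}
We call $U \subset E$ a {\em positive set\/} if it is a (possibly
empty) union of positive circuits. The oriented matroid $M$ is
{\em totally cyclic\/} if $E$ is a positive set.
\end{defi}

Positive sets produce negative entries of covectors. Indeed,
Remark~\ref{facts}~(ii) gives:

\begin{rem}\label{meet}
A covector meeting a positive set $U$ has a negative entry in $U$. In
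particular, if it meets $m$ pairwise disjoint positive sets, then it
has at least $m$ negative entries.
\end{rem}

The first extension statement enlarges a positive set as far as
possible inside a given set of further elements, and it bounds what is
left over:

\begin{lemma}[Extension Lemma]\label{extension}
Let $M$ be of rank $r$, let $U \subset E$ be a positive set, and let
$A \subset E \setminus U$. Denote by $A_{0} \subset A$ the set of those
elements of $A$ that lie in a circuit contained in $U \cup A$.
\begin{enumerate}
\item After reorienting $M$ on a suitable subset of $A_{0}$, the set
  $U \cup A_{0}$ is positive.
\item We have $\vert A \setminus A_{0} \vert \le r - \rk(U \cup A_{0})$.
\end{enumerate}
In particular, if $M$ has no coloops, then it can be made totally
cyclic by reorienting it outside $U$.
\end{lemma}

\proof
Every circuit contained in $U \cup A$ is contained in $U \cup A_{0}$.
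Compose first the positive circuits inside $U$, and then further signed
circuits inside $U \cup A_{0}$ until all of $A_{0}$ is covered. The
result is a vector $Y$ with support $U \cup A_{0}$ which is positive on
$U$. Reorient $M$ on $Y^{-}$. Then $U \cup A_{0}$ is a positive set by
Remark~\ref{facts}~(i).

The elements of $A \setminus A_{0}$ are coloops of the restriction of
$M$ to $U \cup A$. Thus each of them contributes one to the rank of
$U \cup A$, which gives~(ii). For the last statement, take
$A = E \setminus U$.
\endproof

The second statement says that total cyclicity costs only a few sign
changes:

\begin{lemma}\label{basis}
Suppose that $M$ has no coloops, and let $B$ be a basis. Then $M$
becomes totally cyclic after reorienting it on a suitable subset of $B$.
\end{lemma}

\proof
For each $f \in E \setminus B$, take the fundamental circuit of $f$
with respect to $B$, signed such that $f$ is positive. Let $Y$ be a
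composition of all these circuits. Then $Y$ is positive outside $B$.
If some $b \in B$ were in none of the circuits, then
$E \setminus \{b\}$ would lie in the closure of $B \setminus \{b\}$,
and $b$ would be a coloop. Hence $Y$ has full support, and we may
reorient on $Y^{-} \subset B$.
\endproof

\section{Balancing covectors}\label{section2}

The aim of this section is the bound $\psi(r) \le 2r$. We treat uniform
and nonuniform oriented matroids separately. In both cases, the first
step is the obvious one: disjoint circuits can be made positive
independently of each other.

\begin{constr}\label{packing}
Let $M$ be of rank $r$, and let $Z_{1}, \ldots, Z_{q}$ be a family of
pairwise disjoint circuits which is maximal with respect to inclusion.
Reorient $M$ such that all $Z_{i}$ are positive. The {\em remainder\/}
$$ I \; := \; E \setminus (Z_{1} \cup \ldots \cup Z_{q}) $$
is independent by maximality, and thus has at most $r$ elements. Note
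that the signs on $I$ are still at our disposal.
\end{constr}

In the uniform case, we have to gain one element over this
construction. The following lemma does it. It is the Gale dual form of
Larman's inequality $\nu(d) \ge 2d+1$, see~\cite{La}, which Cordovil
and da Silva~\cite{CS} extended to oriented matroids. We include a
short proof.

\begin{lemma}\label{threecircuits}
A uniform oriented matroid of rank $r \ge 2$ on $2r+1$ elements has a
reorientation with three positive circuits having no element in common.
\end{lemma}

\proof
Choose $F \subset E$ with $r+3$ elements. The dual of the restriction
$M \vert F$ is uniform of rank three, and hence corresponds to a simple
arrangement of pseudolines. By Levi's theorem, this arrangement has a
triangle, see~\cite[Section~6.5]{BLSWZ}. Let $a,b,c$ be its sides, and
reorient on a subset of $F$ such that the triangle is the positive tope.
Its vertices are positive cocircuits with zero sets $\{b,c\}$,
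$\{a,c\}$ and $\{a,b\}$. In other words, for
$B := F \setminus \{a,b,c\}$, the sets
$$ B \cup \{a\}, \qquad B \cup \{b\}, \qquad B \cup \{c\} $$
are positive circuits of $M$.

The set $E \setminus B$ has $r+1$ elements, so it supports a signed
circuit $Z$. Two of $a,b,c$ have the same sign in $Z$. We may assume
that these are $a$ and $b$, and that both are positive. Reorienting on
$Z^{-}$ does not touch $B \cup \{a,b\}$. Afterwards $B \cup \{a\}$,
$B \cup \{b\}$ and $E \setminus B$ are as wanted.
\endproof

For realizable oriented matroids, the first assertion of the next
statement also follows from the work of Sober\'on and
Strausz~\cite{SS} on Radon partitions with tolerance.

\begin{prop}\label{uniform}
Let $M$ be uniform of rank $r \ge 2$ on $n \ge r+1$ elements, and set
$q := \lfloor (n+1)/(r+1) \rfloor$. Then $M$ has a reorientation in
which every nonzero covector has at least $q$ negative entries.
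Moreover, we have
$$
\varphi(M) \; \le \; r+1,
\qquad
\psi(M) \; \le \; r + 1 + \frac{r-1}{q}.
$$
\end{prop}

\proof
For $q = 1$, any totally cyclic reorientation proves the first
assertion. For $q \ge 2$, we have $n \ge (2r+1) + (q-2)(r+1)$. Thus we
can choose pairwise disjoint subsets of $E$, one with $2r+1$ elements
and $q-2$ with $r+1$ elements. Reorient the first one according to
Lemma~\ref{threecircuits}, and turn the others into positive circuits.

A nonzero covector has at most $r-1$ zeroes, and hence meets every
circuit. By Remark~\ref{meet}, it has at least two negative entries in
the first subset, and at least one in each of the others.

The definition of $q$ gives $n \le q(r+1) + r - 1$. Since a cocircuit
has $n-r+1$ elements and a covector has at most $n$, the two estimates
follow.
\endproof

\begin{thm}\label{covectorthm}
Let $M$ be an oriented matroid of rank $r \ge 2$ without coloops. Then
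$M$ has a reorientation such that every nonzero covector $X$ satisfies
\begin{equation}\label{covectorbound}
\vert X^{-} \vert \; \ge \; 1,
\qquad
\vert X \vert \; \le \; (r+1) \vert X^{-} \vert + r - 1.
\end{equation}
In particular, we have $\psi(M) \le 2r$.
\end{thm}

\proof
We may assume that $M$ has no loops. If $M$ is uniform, then the
reorientation of Proposition~\ref{uniform} satisfies
(\ref{covectorbound}), because of $\vert X^{-} \vert \ge q \ge 1$ and
$\vert X \vert \le q(r+1) + r-1$.

Otherwise there is a circuit $Z_{1}$ with
$2 \le \vert Z_{1} \vert \le r$. Perform Construction~\ref{packing} with
a family $Z_{1}, \ldots, Z_{q}$ containing this circuit. Applying the
Extension Lemma to the positive set $Z_{1}$ and the remainder $I$
gives a subset $I_{0} \subset I$ and a reorientation on a part of it
such that $U := Z_{1} \cup I_{0}$ is positive, and
$$
\vert I \setminus I_{0} \vert
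\; \le \; r - \rk(Z_{1})
\; \le \; r-1.
$$
Apply the Extension Lemma once more, now to the positive set
$U \cup Z_{2} \cup \ldots \cup Z_{q}$, in order to make $M$ totally
cyclic. This changes signs only on $I \setminus I_{0}$.

Let $X$ be a nonzero covector. It has a negative entry, because $E$ is
positive. Let $m$ be the number of those circuits among
$Z_{2}, \ldots, Z_{q}$ that are met by $X$. If $X$ meets $U$, then
Remark~\ref{meet} gives $\vert X^{-} \vert \ge m+1$, and we have
$$
\vert X \vert
\; \le \; m(r+1) + \vert Z_{1} \vert + \vert I \vert
\; \le \; m(r+1) + 2r
\; = \; (m+1)(r+1) + r - 1.
$$
If $X$ does not meet $U$, then $\vert X^{-} \vert \ge m$ holds, and we
have
$$
\vert X \vert
\; \le \; m(r+1) + \vert I \setminus I_{0} \vert
\; \le \; m(r+1) + r - 1.
$$
This proves~(\ref{covectorbound}). Dividing by $\vert X^{-} \vert$
gives $\psi(M) \le (r+1) + (r-1)$.
\endproof

Note that the second inequality of~(\ref{covectorbound}) is equivalent
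to $\vert X^{-} \vert \ge \lfloor (\vert X \vert + 1)/(r+1) \rfloor$,
which is the form used in the introduction.

\section{Balancing cocircuits}\label{section3}

We turn to the flow number. In the uniform case, cocircuits are smaller
than general covectors because they have $r-1$ zeroes. In general this
does not help immediately, since the zero set of a cocircuit may be
spanned by the circuits of Construction~\ref{packing} which it avoids.
The remedy is to divide the remainder into two halves, and to attach
them to different circuits.

\begin{thm}\label{cocircuitthm}
Let $M$ be an oriented matroid of rank $r \ge 1$ without coloops. Then
we have
$$ \varphi(M) \; \le \; \left\lfloor \frac{3r}{2} \right\rfloor + 2. $$
\end{thm}

\proof
We may assume that $M$ has no loops. Perform
Construction~\ref{packing}. As there are no coloops, we have $q \ge 1$.
Number the circuits such that $Z_{1}$ is a largest one among them, and
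set $W := Z_{2} \cup \ldots \cup Z_{q}$. Write the remainder as a
disjoint union
$$
I = A \cup B,
\qquad
\vert A \vert \le \lfloor r/2 \rfloor,
\qquad
\vert B \vert \le \lceil r/2 \rceil.
$$
Apply the Extension Lemma to $Z_{1}$ and $A$, and also to $W$ and $B$.
This gives subsets $A_{0} \subset A$ and $B_{0} \subset B$ and two
disjoint positive sets
$$ U_{1} := Z_{1} \cup A_{0}, \qquad U_{2} := W \cup B_{0}. $$
Using $\rk(U_{1}) \ge \vert Z_{1} \vert - 1$, we see that the elements
left over satisfy
\begin{equation}\label{leftover}
\vert A \setminus A_{0} \vert \; \le \; r + 1 - \vert Z_{1} \vert,
\qquad
\vert B \setminus B_{0} \vert \; \le \; r - \rk(U_{2}).
\end{equation}
Finally, make $M$ totally cyclic by reorienting it outside
$U_{1} \cup U_{2}$.

Let $C$ be a signed cocircuit, and set $t := \vert C^{-} \vert$. Then
$t \ge 1$ holds, and $C$ meets at most $t$ of the circuits $Z_{i}$. For
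$t \ge 2$, this already suffices:
$$
\frac{\vert C \vert}{t}
\; \le \; \frac{t(r+1) + r}{t}
\; \le \; \frac{3r}{2} + 1.
$$
So let $t = 1$. By Remark~\ref{meet}, the cocircuit $C$ avoids one of
the sets $U_{1}$ and $U_{2}$.

Suppose first that $C$ avoids $U_{1}$. It meets at most one of the
circuits $Z_{2}, \ldots, Z_{q}$, and this one is not larger than
$Z_{1}$. Hence the first inequality of~(\ref{leftover}) gives
$$
\vert C \vert
\; \le \; \vert Z_{1} \vert + \vert A \setminus A_{0} \vert + \vert B \vert
\; \le \; r + 1 + \lceil r/2 \rceil
\; \le \; \lfloor 3r/2 \rfloor + 2.
$$

Now suppose that $C$ avoids $U_{2}$. Then its support is contained in
$$ D \; := \; E \setminus U_{2} \; = \; Z_{1} \cup A \cup (B \setminus B_{0}). $$
The zero set of $C$ has rank $r-1$, and it is the union of $U_{2}$ and
$D \cap C^{0}$. Consequently, $C$ has at least $r-1-\rk(U_{2})$ zeroes
in $D$. Together with the second inequality of~(\ref{leftover}), this
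gives
\begin{eqnarray*}
\vert C \vert
& \le &
\vert Z_{1} \vert + \vert A \vert + (r - \rk(U_{2})) - (r-1-\rk(U_{2})) \\
& = &
\vert Z_{1} \vert + \vert A \vert + 1
\ \le \
\lfloor 3r/2 \rfloor + 2.
\end{eqnarray*}
Thus the assertion holds in all cases.
\endproof

\section{Covectors of large support}\label{section4}

Here we show that all covectors whose size is a large multiple of the
rank can be balanced almost perfectly at the same time. Not
surprisingly, a random reorientation does this. What has to be checked
is that the number of covectors of a given size is bounded
independently of the size of the ground set. We begin with the usual
count of faces of an arrangement.

\begin{lemma}\label{facecount}
An oriented matroid of rank at most $r$ on $m$ elements has at most
$\sum_{j=0}^{r} 2^{j} \binom{m}{j}$ covectors.
\end{lemma}

\proof
If all elements are loops, then zero is the only covector. Otherwise,
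let $f$ be an element which is not a loop. A covector of the deletion
$M \setminus f$ has at most three extensions to a covector of $M$. If
it has more than one, then, by the elimination axiom, one of them
vanishes at $f$, and hence it is a covector of the contraction $M/f$.
So the number of covectors of $M$ is at most that of $M \setminus f$
plus twice that of $M/f$. The assertion follows by induction on $m$.
\endproof

The next lemma adapts the random contraction argument by which Karger
and Stein~\cite{KS} count small cuts in graphs. Here and below, $e$
denotes Euler's number.

\begin{lemma}\label{smallcount}
Let $M$ be of rank $r \ge 1$, and let $s \ge r$ be an integer. Then $M$
has at most $(8es/r)^{r}$ covectors $X$ with $\vert X \vert \le s$.
\end{lemma}

\proof
We choose a random set $F \subset E$. Start with $F = \emptyset$. As
long as more than $2s$ elements lie outside $\cl(F)$, pick one of them
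uniformly at random and add it to $F$. Each step increases the rank of
$F$, so there are at most $r$ steps.

Fix a covector $X$ with $\vert X \vert \le s$. In each step, the chosen
element is a zero of $X$ with probability at least $1/2$, whatever
happened before. Hence $X$ vanishes on the final set $F$ with
probability at least $2^{-r}$.

On the other hand, a covector vanishing on $F$ vanishes on $\cl(F)$,
and thus is a covector of the contraction $M/\cl(F)$. The latter has at
most $2s$ elements. By Lemma~\ref{facecount}, the number of its
covectors is at most
$$
2^{r} \sum_{j=0}^{r} \binom{2s}{j}
\; \le \;
\left( \frac{4es}{r} \right)^{r}.
$$
Comparing the two estimates for the expected number of covectors with
$\vert X \vert \le s$ that vanish on $F$ gives the assertion.
\endproof

\begin{thm}\label{randomthm}
Let $M$ be an oriented matroid of rank $r \ge 1$ without coloops. Then
$M$ has a totally cyclic reorientation in which every covector $X$ of
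size $s := \vert X \vert \ge r$ satisfies
$$
\bigl\vert \, \vert X^{+} \vert - \vert X^{-} \vert \, \bigr\vert
\; \le \;
4 \sqrt{rs \ln(8es/r)}.
$$
\end{thm}

\proof
Reorient each element independently with probability $1/2$, and write
$L_{s} := \ln(8es/r)$. For a covector of size $s$, the difference
$\vert X^{+} \vert - \vert X^{-} \vert$ becomes a sum of $s$
independent random signs. By the Chernoff bound, its absolute value
exceeds $\sqrt{6rsL_{s}}$ with probability at most
$2\exp(-3rL_{s})$. According to Lemma~\ref{smallcount}, the probability
that this happens for some covector of size at least $r$ is at most
$$
\sum_{s \ge r} 2 \left( \frac{8es}{r} \right)^{-2r}
\; \le \;
2 (8e)^{-2r} \sum_{s \ge r} \frac{r^{2}}{s^{2}}
\; \le \;
2 (8e)^{-2r} (r+1)
\; < \; 1.
$$

Choose a reorientation for which it does not happen, and make it
totally cyclic by means of Lemma~\ref{basis}. This alters at most $r$
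signs, and hence changes each difference by at most $2r$. Because of
$s \ge r$ and $L_{s} \ge 3$, we have
$2r \le (2/\sqrt{3}) \sqrt{rsL_{s}}$. Now the assertion follows from
$\sqrt{6} + 2/\sqrt{3} < 4$.
\endproof

\section{Gale duality and lower bounds}\label{section5}

In this section, we pass from point configurations to their Gale
transforms and thereby obtain the lower bounds.

Let $p_{1}, \ldots, p_{n} \in \RR^{d}$ be points in general position,
where $n \ge d+2$, and set $u_{i} := (1,p_{i}) \in \RR^{d+1}$. The
linear relations among the $u_{i}$ form a subspace of $\RR^{n}$ of
dimension $r := n-d-1$. The sign vectors of its elements are the
covectors of a realizable uniform oriented matroid of rank $r$, which
we call the {\em Gale dual\/} of the configuration. It has no coloops,
and each of its cocircuits has $d+2$ elements. Up to reorientation,
every realizable uniform oriented matroid of rank $r$ on $n \ge r+2$
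elements arises in this way.

A projective transformation is {\em permissible\/} if it sends none of
the $p_{i}$ to infinity. Up to an affine isomorphism, the image
configuration then consists of the points $u_{i}/\ell(u_{i})$ in the
affine space $\ell = 1$, where $\ell$ is a linear form on $\RR^{d+1}$
vanishing at no $u_{i}$.

\begin{defi}
We call $p_{1}, \ldots, p_{n}$ {\em projectively convex\/} if some
permissible projective transformation maps them onto the vertices of a
convex polytope.
\end{defi}

The following translation is classical, compare~\cite{La}
and~\cite{CS}:

\begin{lemma}\label{gale}
For the Gale dual $M$ of $p_{1}, \ldots, p_{n}$, the following
statements are equivalent:
\begin{enumerate}
\item The points $p_{1}, \ldots, p_{n}$ are projectively convex.
\item In some reorientation of $M$, every nonzero covector has at least
  two negative entries.
\end{enumerate}
\end{lemma}

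\proof
Let $\ell$ be a linear form vanishing at no $u_{i}$, and let $M_{\ell}$
arise from $M$ by reorienting the elements $i$ with $\ell(u_{i}) < 0$.
Then the covectors of $M_{\ell}$ are the sign vectors of the affine
relations among the points $u_{i}/\ell(u_{i})$. A nontrivial affine
relation has coefficients of both signs. There is one with precisely
one negative coefficient if and only if one of the points lies in the
convex hull of the others. Thus the image points are in convex position
if and only if $M_{\ell}$ has the property stated in~(ii).

It remains to see that a reorientation as in~(ii), given by signs
$\sigma_{i} = \pm 1$, is of the form $M_{\ell}$. By~(ii), there is no
nontrivial relation with nonnegative coefficients among the
$\sigma_{i}u_{i}$. Hence there is a linear form $\ell$ with
$\sigma_{i}\ell(u_{i}) > 0$ for all~$i$.
\endproof

\begin{prop}\label{transfer}
Let $M$ be the Gale dual of $n$ points in general position in
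$\RR^{d}$ which are not projectively convex. Then we have
$$ \varphi(M) \; \ge \; d+2, \qquad \psi(M) \; \ge \; n. $$
\end{prop}

\proof
Fix a reorientation of $M$. By Lemma~\ref{gale}, it has a nonzero
covector $X$ with at most one negative entry. By
Remark~\ref{facts}~(i), there is a cocircuit agreeing with $X$ on its
support. This cocircuit has $d+2$ elements, at most one of which is
negative. That proves the first inequality.

For the second one, realize the reorientation by vectors in $\RR^{r}$,
and $X$ by a linear form. Since $M$ is uniform, the vectors indexed by
$X^{0}$ are linearly independent. Hence a small perturbation of the
linear form is positive on all of them, and keeps the other signs. This
gives a covector of size $n$ with at most one negative entry.
\endproof

The input from McMullen's problem is the following. For $d = 1$, the
first item just says that three collinear points are never in convex
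position.

\begin{thm}[\cite{RA}, \cite{La}, \cite{FLS}]\label{known}
\begin{enumerate}
\item For every $d \ge 1$, there are $\lfloor 5d/2 \rfloor + 1$ points
  in general position in $\RR^{d}$ which are not projectively convex.
\item There are ten points in general position in $\RR^{4}$ which are
  not projectively convex.
\item For $d \ge 2$, any $2d+1$ points in general position in
  $\RR^{d}$ are projectively convex.
\end{enumerate}
\end{thm}

Item~(i) is the bound $\nu(d) < 2d + \lceil (d+1)/2 \rceil$ of
Ram\'{\i}rez Alfons\'{\i}n; the cases $d = 2,3$ go back to Larman.
Item~(ii) is due to Forge, Las Vergnas and Schuchert, and item~(iii) is
Larman's.

\begin{thm}\label{lowerthm}
For every $r \ge 1$, there is a realizable uniform oriented matroid $M$
of rank $r$ without coloops such that all cocircuits of $M$ have
$\lfloor (2r+7)/3 \rfloor$ elements, and
$$
\varphi(M) \; \ge \; \left\lfloor \frac{2r+7}{3} \right\rfloor,
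\qquad
\psi(M) \; \ge \; \left\lfloor \frac{5r+4}{3} \right\rfloor.
$$
\end{thm}

\proof
Set $d := \lfloor (2r+1)/3 \rfloor$ and $n := r+d+1$. Then we have
$d \ge 1$ and $\lfloor 3d/2 \rfloor \le r$, and hence
$n \ge \lfloor 5d/2 \rfloor + 1$. Enlarge the configuration of
Theorem~\ref{known}~(i) to $n$ points in general position. Subsets of
projectively convex configurations are projectively convex, so the
enlarged configuration is not. Its Gale dual has rank $r$, and
Proposition~\ref{transfer} gives the assertion.
\endproof

\section{Applications and examples}\label{section6}

We now put the upper and lower bounds together. In low ranks, they give
exact values.

\begin{prop}\label{smallranks}
We have $\varphi(1) = \psi(1) = 3$. For $r = 2,3,4,5$, we have
$\psi(r) = 2r$, and the largest flow number of a uniform oriented
matroid of rank $r$ without coloops equals $r+1$.
\end{prop}

\proof
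In rank one, every nonzero covector is a cocircuit, and
Theorems~\ref{cocircuitthm} and~\ref{lowerthm} both give the value
three. For $2 \le r \le 5$, the upper bounds are
Theorem~\ref{covectorthm} and Proposition~\ref{uniform}. For the lower
bounds, we need $2r$ points in general position in $\RR^{r-1}$ which
are not projectively convex, see Proposition~\ref{transfer}. They are
provided by Theorem~\ref{known}~(i) for $r \le 4$, after adding one
point if $r = 2$, and by Theorem~\ref{known}~(ii) for $r = 5$.
\endproof

Whether this pattern continues among the realizable uniform oriented
matroids is precisely Larman's conjecture:

\begin{prop}\label{larman}
For $r \ge 3$, the following statements are equivalent:
\begin{enumerate}
\item We have $\nu(r-1) = 2r-1$.
\item There is a realizable uniform oriented matroid $M$ of rank $r$
  without coloops such that $\psi(M) = 2r$ holds.
\end{enumerate}
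If they are valid, then we have $\psi(r) = 2r$, and the bound
$\varphi(M) \le r+1$ of Proposition~\ref{uniform} is attained in
rank~$r$.
\end{prop}

\proof
If~(i) holds, then there are $2r$ points in general position in
$\RR^{r-1}$ which are not projectively convex. By
Proposition~\ref{transfer}, their Gale dual $M$ satisfies
$\psi(M) \ge 2r$ and $\varphi(M) \ge r+1$. Theorem~\ref{covectorthm}
and Proposition~\ref{uniform} show that these are equalities. This
gives~(ii) and the last assertion.

Conversely, let $M$ be as in~(ii), and let $n$ be the number of its
elements. A totally cyclic reorientation shows $\psi(M) \le n$, and
hence $n \ge 2r$. For $n \ge 2r+1$, Proposition~\ref{uniform} applies
with $q \ge 2$ and gives $\psi(M) \le (3r+1)/2 < 2r$. Thus we have
$n = 2r$. A reorientation as in Lemma~\ref{gale}~(ii) would give
$\psi(M) \le r$. So, up to reorientation, $M$ is the Gale dual of $2r$
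points in $\RR^{r-1}$ which are not projectively convex. Together with
Theorem~\ref{known}~(iii), this proves~(i).
\endproof

Next we determine, up to a constant factor, how large the cocircuits
must be in order to force a small flow number.

\begin{coro}\label{threshold}
\begin{enumerate}
\item Let $k \ge 1$ be a real number such that
  $\delta := 4\sqrt{\ln(8ek)/k}$ is less than one. If all cocircuits
  of an oriented matroid $M$ of rank $r \ge 1$ have at least $kr$
  elements, then we have
  $$ \varphi(M) \; \le \; \psi(M) \; \le \; \frac{2}{1-\delta}. $$
\item For every $r \ge 1$, there is an oriented matroid of rank $r$
  without coloops such that the sizes of all its cocircuits, as well as
  its flow number, exceed $2r/3$.
\end{enumerate}
\end{coro}

\proof
In~(i), the condition $\delta < 1$ forces $k > 1$, so there are no
coloops. Every nonzero covector $X$ contains a cocircuit in its
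support, and hence has size $s \ge kr$. The function $\ln(8ex)/x$
decreases for $x \ge 1$. Thus, in the reorientation of
Theorem~\ref{randomthm}, the numbers $\vert X^{+} \vert$ and
$\vert X^{-} \vert$ differ by at most $\delta s$, which gives
$\vert X^{-} \vert \ge (1-\delta)s/2$. Assertion~(ii) is contained in
Theorem~\ref{lowerthm}.
\endproof

Since $\delta$ tends to zero as $k$ grows, this proves the last theorem
of the introduction. Our final example shows that the effect of
Theorem~\ref{lowerthm} is out of reach of graphs and their duals.

\begin{exam}
Let $M$ be the cographic matroid of a connected loopless graph $G$ with
first Betti number $r \ge 1$. Then $\varphi(M)$ is the circular
chromatic number of $G$, see~\cite{GTZ}. If $G$ has chromatic number
$k \ge 3$, then it contains a connected subgraph of minimal degree at
least $k-1$. This subgraph has $v \ge k$ vertices, and we obtain
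$$
r \; \ge \; \frac{v(k-1)}{2} - v + 1 \; \ge \; \binom{k-1}{2}.
$$
So $\varphi(M) \le k \le \sqrt{2r} + 2$ holds. For instance, a
cographic matroid needs rank at least $171$ to have flow number $20$,
whereas Theorem~\ref{lowerthm} provides a vector configuration of rank
$27$ with flow number at least $20$.
\end{exam}

\begin{thebibliography}{99}

\bibitem{BLSWZ}
A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, G.~M.~Ziegler:
Oriented matroids. Second edition. Cambridge University Press, 1999.

\bibitem{CGH}
L.~Ch\'avez-Lomel\'{\i}, L.~Goddyn, W.~Hochst\"attler:
Balancing covectors. Technical Report feu-dmo011.08,
FernUniversit\"at in Hagen, 2008.

\bibitem{CS}
R.~Cordovil, I.~P.~da Silva:
A problem of McMullen on the projective equivalences of polytopes.
European J. Combin. 6 (1985), 157--161.

\bibitem{FLS}
D.~Forge, M.~Las Vergnas, P.~Schuchert:
10 points in dimension 4 not projectively equivalent to the vertices of
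a convex polytope. European J. Combin. 22 (2001), 705--708.

\bibitem{GHH}
L.~Goddyn, P.~Hlin\v{e}n\'y, W.~Hochst\"attler:
Balanced signings and the chromatic number of oriented matroids.
Combin. Probab. Comput. 15 (2006), 523--539.

\bibitem{GTZ}
L.~Goddyn, M.~Tarsi, C.-Q.~Zhang:
On $(k,d)$-colorings and fractional nowhere-zero flows.
J. Graph Theory 28 (1998), 155--161.

\bibitem{KS}
D.~R.~Karger, C.~Stein:
A new approach to the minimum cut problem.
J. ACM 43 (1996), 601--640.

\bibitem{La}
D.~G.~Larman:
On sets projectively equivalent to the vertices of a convex polytope.
Bull. London Math. Soc. 4 (1972), 6--12.

\bibitem{RA}
J.~L.~Ram\'{\i}rez Alfons\'{\i}n:
Lawrence oriented matroids and a problem of McMullen on projective
equivalences of polytopes. European J. Combin. 22 (2001), 723--731.

\bibitem{SS}
P.~Sober\'on, R.~Strausz:
A generalisation of Tverberg's theorem.
Discrete Comput. Geom. 47 (2012), 455--460.

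\bibitem{Th}
C.~Thomassen:
The weak 3-flow conjecture and the weak circular flow conjecture.
J. Combin. Theory Ser. B 102 (2012), 521--529.

\end{thebibliography}

\end{document}
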